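# Cosine families of perturbed Walsh processes: bounded variation is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which uniformly elliptic local perturbations of Walsh's spider process, or of Brownian motion on the line, generate a cosine family on the continuous functions. They are exactly those whose drift, in the intrinsic metric, is a finite measure. Equivalently, the wave equation is well posed in the supremum norm if and only if the impedance has bounded variation. When such a drift is shrunk to a point, the cosine families converge uniformly in time, provided the drift has no singular continuous part. For a Cantor drift of mass $B$ they converge if and only if $B<\pi/2$. We also solve a problem of Beli, Ignat and Zuazua: their condition $\operatorname{Var}\log a<2\pi$ for dispersion of $iu_t+(au_x)_x=0$ is sharp.

## 1. Introduction

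Let $S$ be the star graph made of $k\ge2$ copies of $[0,\infty)$ joined at a vertex $o$. The case $k=2$ is the real line. Let $\rho:S\to[\kappa^{-1},\kappa]$ be measurable, put $d\mu=\rho\,dx$, fix $\beta\ge0$, and consider

$$
Lf=\rho^{-1}(\rho f')',\qquad \sum_{i=1}^k(\rho f')_i(0)=\beta\,Lf(o). \tag{1.1}
$$

With its maximal domain, $L$ is a Feller generator on $C_0(S)$. The process generated by $L/2$ is Walsh's process, sticky if $\beta>0$, perturbed by the distributional drift $\frac12(\log\rho)'$. A jump with $\rho(x+)/\rho(x-)=p/(1-p)$ is a semi-permeable membrane of permeability $p$.

Every operator $r^{-1}(af')'$ with $a,r$ measurable and between positive constants has this form in the coordinate $\int\sqrt{r/a}$. Then $\rho=\sqrt{ar}$ is the impedance.

The operator $L$ generates a cosine family $C(t)$ on $C_0(S)$ exactly when the problem $u_{tt}=Lu$, $u(0)=f$, $u_t(0)=0$ is well posed in the supremum norm.

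### Previous results

Convergence of the diffusions is well understood. Bobrowski and Pilipenko [BP1] treat concentrating drifts, Bobrowski, Pilipenko and Ratajczyk [BPR] treat membranes approaching the vertex, and Koralov and Tao [KT] give a necessary and sufficient criterion.

Much less is known about the cosine families. Generation has been proved for point interactions by the method of images [Bo, BR, BP2], and on $L^p$ for Lipschitz coefficients [EK, FP]. Demanet and Peyré [DP] proved an $L^1$ bound when $\log\rho$ has small variation. We know of no earlier necessary condition on the regularity of $\rho$.

As [BPR] stress, convergence of cosine families requires a common bound, which may fail to exist (see also [BC]). They obtain one for $k=2$, $\beta=0$, equal weights, and one membrane on each edge at equal distances from $o$. They attribute these restrictions to the method of images.

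For $iu_t+(au_x)_x=0$, Banica [Ba] proved the dispersive estimate $\|u(t)\|_\infty\le Ct^{-1/2}\|u(0)\|_1$ for step functions $a$. Burq and Planchon [BuP] proved Strichartz estimates for all elliptic $a$ of bounded variation. Beli, Ignat and Zuazua [BIZ] proved the dispersive estimate when $\operatorname{Var}\log a<2\pi$. They showed that $2\pi$ is the threshold for uniformity of a related wave estimate, and left open whether Schrödinger dispersion can fail beyond it.

### New results

Coefficients that agree almost everywhere are identified.

**Theorem 1.** *Let $\beta=0$.*

*(a) If $L$ generates a cosine family on $C_0(S)$, then $\rho$ has bounded variation on the segment $[0,R]$ of every edge, for every $R<\infty$.*

*(b) If $\rho$ has finite total variation on every edge, then $L$ generates a cosine family on $C_0(S)$.*

*In particular, if $\rho$ is constant near infinity on each edge, then $L$ generates a cosine family if and only if $\rho$ has bounded variation.*

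Part (a) is the main result. It assumes no regularity or smallness of $\rho$. On the line, the class it singles out is that of Le Gall's equations with local times [LG]. For example, if $a>0$ is continuous and constant near $\pm\infty$, then $a(x)\,d^2/dx^2$ generates a cosine family on $C_0(\mathbb R)$ if and only if $a$ has bounded variation.

Now let $\rho$ have finite total variation and fix $\beta\ge0$. Let $C_\varepsilon$ be the cosine family for the coefficient $\rho(x/\varepsilon)$; part (b) holds for all $\beta$, so it exists. Let $C_*$ be the cosine family of Walsh's process with the constant coefficients $\rho_i(\infty)$ and the same $\beta$.

**Theorem 2.** *(a) If the measure $d\rho$ has no singular continuous part, then*

$$
\sup_{0<\varepsilon\le1}\ \sup_{t\in\mathbb R}\|C_\varepsilon(t)\|<\infty,\qquad
\lim_{\varepsilon\to0}\ \sup_{t\in\mathbb R}\|C_\varepsilon(t)f-C_*(t)f\|_\infty=0\quad(f\in C_0(S)). \tag{1.2}
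$$

*(b) Let $S=\mathbb R$, $\beta=0$, and $\rho=e^{2B\mathfrak c}$, where $B>0$ and $\mathfrak c$ is the Cantor function, extended by $0$ and $1$.*

- *If $B<\pi/2$, then (1.2) holds.*
- *If $B\ge\pi/2$, then $\sup_{|s|\le t}\|C_\varepsilon(s)\|\to\infty$ as $\varepsilon\to0$, for every $t>0$.*
- *If $B>\pi/2$, this supremum is at least $\frac13e^{\omega_0t/\varepsilon}$, where $\omega_0=\omega_0(B)>0$.*

Part (a) allows any number of edges, stickiness, countably many membranes at arbitrary positions, and an integrable drift of any size. In (b), the diffusions themselves converge for every $B$ [KT].

**Theorem 3.** *For every $V\ge2\pi$ there is a nondecreasing function $a$ on $\mathbb R$, equal to $1$ near $-\infty$ and to $e^V$ near $+\infty$, such that*

$$
\sup_{0<t<1}\ t^{1/2}\,\big\|e^{it\partial_xa\partial_x}\big\|_{L^1\to L^\infty}=\infty .
$$

The proof of Theorem 1(a) runs as follows. A bounded propagator makes the wave issued from a point a measure in time. Conservation of energy forces this measure to have atoms. Since the Green function has no zeros, one atom must lie at the wave front (Lemma 4). We can then divide by the wave in a convolution algebra and show that the boundary response of the medium is a measure. Krein's inversion formula turns this into bounded variation of $\rho$ (Lemma 5).

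## 2. Preliminaries

### Laplace transforms

For $\sigma\ge0$, let $\mathcal M_\sigma$ be the Banach algebra of transforms $F(\lambda)=\int_{[0,\infty)}e^{-\lambda t}\nu(dt)$, with norm $\|F\|_\sigma=\int e^{-\sigma t}|\nu|(dt)$. Put $\mathcal M=\bigcup_\sigma\mathcal M_\sigma$. We write $F(\infty)=\nu(\{0\})$ for the limit along the positive axis. We use two classical facts.

- **(M1)** $\|F-F(\infty)\|_\sigma\to0$ as $\sigma\to\infty$. Hence $1/F\in\mathcal M$ whenever $F\in\mathcal M$ and $F(\infty)\ne0$.
- **(M2)** If $\nu\neq0$, then $\limsup_{\lambda\to+\infty}\lambda^{-1}\log|F(\lambda)|=-\inf\operatorname{supp}\nu$.

A cosine family satisfies $\|C(t)\|\le Me^{\omega|t|}$ for some $M,\omega\ge0$, and its Laplace transform is $\lambda(\lambda^2-L)^{-1}$. Conversely, by the Sova–Da Prato–Giusti theorem, $L$ generates a cosine family with this bound if

$$
\big\|\partial_\lambda^n[\lambda(\lambda^2-L)^{-1}]\big\|\le M\,n!\,(\lambda-\omega)^{-n-1}\qquad(\lambda>\omega,\ n\ge0). \tag{2.1}
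$$

See [ABHN, §§3.14–3.15].

### The Green function

Until the end of Section 5, $\beta=0$. For $\operatorname{Re}\lambda>0$, let $\Gamma(x,y)=\Gamma(x,y;\lambda)$ be the kernel of $\lambda(\lambda^2-L)^{-1}$ with respect to $\mu$. It is symmetric. Put $g_x=\Gamma(x,x)$.

Fix $x\in S$. The components $Z_j$ of $S\setminus\{x\}$ are the *branches* at $x$. There are at least two. Let $\psi(y)=\psi(y;\lambda)$ be the unique $H^1$ solution of $L\psi=\lambda^2\psi$ on each branch with $\psi(x)=1$. The *response* of $Z_j$ is $m_j(\lambda)=-\lambda^{-1}(\rho\psi')(x)$, with the derivative taken into $Z_j$. Integration by parts gives

$$
\lambda m_j=\int_{Z_j}\big(|\psi'|^2+\lambda^2|\psi|^2\big)\,d\mu . \tag{2.2}
$$

Thus $\operatorname{Re}m_j>0$. Moreover,

$$
g_x=\Big(\sum_jm_j\Big)^{-1},\qquad \Gamma(x,y)=g_x\psi(y),\qquad \Gamma(z,y)=\Gamma(z,x)\psi(y), \tag{2.3}
$$

where in the last identity $y$ and $z$ lie in different branches.

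The function $\psi$ has no zeros. If $\psi(y)=0$, then $\psi$ vanishes beyond $y$ by uniqueness. The differential equation and the vertex condition then make it vanish all the way back to $x$, which is impossible. Hence

$$
\Gamma(x,y;\lambda)\neq0\qquad(\operatorname{Re}\lambda>0). \tag{2.4}
$$

For real $\lambda>0$, $\psi$ is positive and minimizes the integral in (2.2). Comparison with $\rho=1$ gives $c_0=c_0(k,\kappa)>0$ such that

$$
c_0\le m_j(\lambda),\ g_x(\lambda)\le c_0^{-1}\qquad(\lambda>0,\ x\in S). \tag{2.5}
$$

Along a segment directed away from $x$, the function $m(y)=-\rho\psi'(y)/(\lambda\psi(y))$ is the response of a branch at $y$, so it also satisfies (2.5). It obeys

$$
(\log\psi)'=-\lambda m/\rho,\qquad m'=\lambda(m^2-\rho^2)/\rho. \tag{2.6}
$$

In particular, with $c_1=c_0/\kappa$,

$$
0<\psi(y;\lambda)\le e^{-c_1\lambda\operatorname{dist}(x,y)}\qquad(\lambda>0). \tag{2.7}
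$$

Finally, $L$ is self-adjoint and nonpositive in $L^2(\mu)$. Let $\Sigma_x$ be the spectral measure of $\sqrt{-L}$ at the point $x$. Then

$$
g_x=\int\frac{\lambda}{\lambda^2+\eta^2}\,\Sigma_x(d\eta),\qquad
\int_S|\Gamma(x,y)|^2d\mu(y)=\int\Big|\frac{\lambda}{\lambda^2+\eta^2}\Big|^2\Sigma_x(d\eta). \tag{2.8}
$$

Since $\operatorname{Re}\frac{\lambda}{\lambda^2+\eta^2}>0$, the kernel $\operatorname{Re}\Gamma$ is positive definite. Therefore

$$
2|\operatorname{Re}\Gamma(x,y)|\le\operatorname{Re}g_x+\operatorname{Re}g_y. \tag{2.9}
$$

## 3. The first atom

**Lemma 4.** *Let $F\in\mathcal M_\sigma$ have no zeros in $\operatorname{Re}\lambda>\sigma$. If its measure $\nu$ has an atom, then it has an atom at $\inf\operatorname{supp}\nu$.*

*Proof.* After weighting, translating and scaling $\nu$, we may assume that $F$ has no zeros in $\operatorname{Re}\lambda>0$, that $\|F\|_0<1$, and that $\inf\operatorname{supp}\nu=0$. Write $\lambda=\sigma+i\xi$. Split $F=F_d+F_c$ according to the discrete and continuous parts of $\nu$.

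**Step 1: the discrete part.** By Wiener's theorem, the mean of $|F_c(\lambda+i\xi)|^2$ over $\xi\in[-R,R]$ tends to $0$ for each $\lambda$. Integrate this over $\lambda$ and use the sub-mean-value inequality. It follows that, for every compact $K$ in the half-plane and every $\delta>0$,

$$
\{\xi:\ \sup\nolimits_K|F_c(\cdot+i\xi)|<\delta\}\ \text{ has density one in }\mathbb R. \tag{3.1}
$$

The translates $F_d(\cdot+i\xi)$ have compact closure $\mathcal H$ in $\mathcal M_0$, and $0\notin\mathcal H$. For $G\in\mathcal H$, the set of $\xi$ with $\|F_d(\cdot+i\xi)-G\|_0<\delta$ has positive lower density, by almost periodicity. By (3.1), $G$ is therefore a locally uniform limit of vertical translates of $F$.

By Hurwitz's theorem, no $G\in\mathcal H$ has a zero in the half-plane. By compactness, $\inf_\xi|F_d(1+i\xi)|>0$.

So $h_d=-\log|F_d|$ is positive and harmonic, and it is bounded on the line $\sigma=1$. The Herglotz representation in $\sigma>1$ and the interior gradient estimate give $c\ge0$ such that, uniformly in $\xi$ as $\sigma\to\infty$,

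$$
h_d=c\sigma+O(1),\qquad -F_d'/F_d=c+O(1/\sigma). \tag{3.2}
$$

If $c=0$, then $\nu(\{0\})=F_d(\infty)\ne0$. It remains to prove that $c=0$.

**Step 2: a sawtooth domain.** Put $h=-\log|F|$ and $\Phi=-F'/F$. Since $h$ is positive and harmonic,

$$
|\Phi|=|\nabla h|\le h/\sigma . \tag{3.3}
$$

By (M2), $\liminf_{\Lambda\to+\infty}|\Phi(\Lambda)|=0$.

Fix $\delta>0$. By (3.1) and (3.2), for a sufficiently large fixed $s$ the closed set

$$
E=\{\xi:\ |\Phi(s+i\xi)-c|\le\delta,\ \ h(s+i\xi)\le(c+1)s\}
$$

has density one. Let $\Omega=\{\sigma+i\xi:\sigma\ge s+\operatorname{dist}(\xi,E)\}$.

For a point of $\Omega$, choose $\xi_0\in E$ with $|\xi-\xi_0|\le\sigma$. Integrating (3.3) vertically and then horizontally gives

$$
h(\sigma+i\xi)\le e\,h(\sigma+i\xi_0)\le e\,\frac\sigma s\,h(s+i\xi_0)\le e(c+1)\sigma.
$$

Thus $|\Phi|\le e(c+1)$ on $\Omega$.

Since $\operatorname{dist}(\xi,E)=o(|\xi|)$, every large real $\Lambda$ is interior to $\Omega$ and satisfies $|\lambda^2-\Lambda^2|\ge\frac14(\Lambda^2+\xi^2)$ for $\lambda\in\partial\Omega$. Cauchy's formula gives

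$$
\Phi(\Lambda)-c=\frac1{2\pi i}\int_{\partial\Omega}(\Phi(\lambda)-c)\,\frac{2\Lambda}{\lambda^2-\Lambda^2}\,d\lambda .
$$

On $\partial\Omega$ we have $|d\lambda|\le\sqrt2\,d\xi$. The part of the boundary over $E$ contributes at most $4\sqrt2\,\delta$. The rest contributes at most a constant times $\int_{\mathbb R\setminus E}\Lambda(\Lambda^2+\xi^2)^{-1}d\xi$, which tends to $0$ because $E$ has density one.

Hence $c\le4\sqrt2\,\delta$. Since $\delta$ is arbitrary, $c=0$. ∎

## 4. From the response to the coefficient

The next lemma is a local version, for measures, of the Baxter theorem for Krein systems (see [De, §12]). Formula (4.2) below is Krein's (see [DM, Ch. 6]). We prove it because $\rho$ is only measurable.

**Lemma 5.** *If the response $m$ of a branch $Z$ belongs to $\mathcal M$, then $\rho$ has bounded variation on an initial segment of $Z$.*

*Proof.* Identify an initial segment of $Z$ with $[0,\ell)$. Let $H$ be $-L$ in $L^2(Z,\mu)$ with the Neumann condition at $0$. Let $\Sigma$ be the spectral measure of $\sqrt H$ at the point $0$, so that

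$$
\frac1{m(\lambda)}=\int\frac{\lambda}{\lambda^2+\eta^2}\,\Sigma(d\eta).
$$

For $T<\ell$, let $\mathcal D_T$ be the real even functions in $C_c^\infty(-T,T)$. For $f\in\mathcal D_T$, put $\hat f(\eta)=\int f(t)\cos t\eta\,dt$ and $u_f=\hat f(\sqrt H)\delta_0$. Thus

$$
\|u_f\|^2=\int\hat f^{\,2}d\Sigma,\qquad \langle u_f,h\rangle=\int f(t)\,(\cos(t\sqrt H)h)(0)\,dt\quad(h\in H^1(Z)).
$$

The local energy inequality gives propagation speed at most one. So if $h$ is constant on $[0,T]$, then $(\cos(t\sqrt H)h)(0)$ equals that constant for $|t|<T$. It follows that $u_f$ is supported in $[0,T]$ and that $\int u_f\,d\mu=\int f$.

**Step 1: the $u_f$ are dense in the real space $L^2([0,T],\mu)$.** Let $\varphi(y,\eta)$ solve $L\varphi=-\eta^2\varphi$ with $\varphi(0)=1$ and $(\rho\varphi')(0)=0$. For every $\epsilon>0$,

$$
|\varphi(y,\eta)|\le C_\epsilon\, e^{y|\operatorname{Im}\eta|+\epsilon|\eta|}\qquad(0\le y\le T,\ \eta\in\mathbb C). \tag{4.1}
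$$

To see this, use the approximate energy of Colombini, De Giorgi and Spagnolo. Put $v=\rho\varphi'/(i\eta)$. For smooth $\tilde\rho$ with values in $[\kappa^{-1},\kappa]$, the function $\mathcal E=\tilde\rho|\varphi|^2+|v|^2/\tilde\rho$ satisfies

$$
\mathcal E'\le\big(2|\operatorname{Im}\eta|+C|\eta||\rho-\tilde\rho|+|\tilde\rho'|/\tilde\rho\big)\mathcal E .
$$

Taking $\tilde\rho$ close to $\rho$ in $L^1(0,T)$ gives (4.1).

Suppose $h\in L^2([0,T],\mu)$ is orthogonal to all $u_f$. Take a mollifier $\chi\in\mathcal D_\epsilon$ and put $h_1=\hat\chi(\sqrt H)h$. The function $w(t)=(\cos(t\sqrt H)h_1)(0)$ equals $\langle u_f,h\rangle$ with $f=\frac12(\chi(\cdot-t)+\chi(\cdot+t))$. So $w$ vanishes for $|t|\le T-\epsilon$.

Also $w(t)=\int\cos t\eta\ n_0(d\eta)$ for a finite measure $n_0$. The eigenfunction expansion gives, for $y\le T$ and $\delta>0$,

$$
(e^{-\delta H}h_1)(y)=\int\varphi(y,\eta)e^{-\delta\eta^2}n_0(d\eta)=\int K_\delta(t)w(t)\,dt,
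$$

where $K_\delta(t)=\frac1{2\pi}\int_{\mathbb R}\varphi(y,\eta)e^{-\delta\eta^2+i\eta t}d\eta$. For $|t|>y+\epsilon$, shifting the contour and using (4.1) gives

$$
|K_\delta(t)|\le C_\epsilon'\,\delta^{-1/2}\exp\frac{\epsilon^2-(|t|-y-\epsilon)^2}{4\delta}.
$$

Letting $\delta\to0$ shows that $h_1(y)=0$ for $y<T-4\epsilon$. Letting $\epsilon\to0$ gives $h=0$.

Applying this density to the constant function $1$ on $[0,T]$, we obtain

$$
\int_0^T\rho\,dy=\sup_{f\in\mathcal D_T}\Big(2\int f\,dt-\int\hat f^{\,2}d\Sigma\Big). \tag{4.2}
$$

**Step 2: evaluation of the supremum.** By (2.5) and (M1), $1/m$ is the transform of a real measure $a\delta_0+\nu$, where $a>0$ and $\nu(\{0\})=0$.

The even continuous function $P(t)=\int\eta^{-2}(1-\cos t\eta)\,\Sigma(d\eta)$ has Laplace transform $1/(\lambda^2m)$. Hence, as distributions on $\mathbb R$,

$$
\int\cos t\eta\ \Sigma(d\eta)=P''=2a(\delta_0+n),
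$$

where $n$ is an even, locally finite measure with no atom at $0$. Therefore

$$
\int\hat f^{\,2}d\Sigma=2a\langle(I+N_T)f,f\rangle,
$$

where $N_T$ is convolution by $n$, compressed to $L^2(-T,T)$.

Choose $T_0<\ell$ with $q:=|n|([-2T_0,2T_0])<1$, and restrict $n$ to this interval. For $T\le T_0$ this does not change $N_T$, and $\|N_T\|\le q$. Since $N_T$ preserves even functions, (4.2) becomes

$$
2a\int_0^T\rho\,dy=\langle(I+N_T)^{-1}1,1\rangle
=2T+\sum_{j\ge1}(-1)^j\int\big(2T-r(s)\big)_+\,n(ds_1)\cdots n(ds_j).
$$

Here $r(s)$ is the diameter of $\{0,s_1,s_1+s_2,\dots,s_1+\dots+s_j\}$, as in Kac's expansion for truncated convolution operators.

The $T$-derivative of $(2T-r)_+$ has total variation at most $2$. So $\rho$ has variation at most $a^{-1}\sum_{j\ge1}q^j$ on $(0,T_0)$. ∎

## 5. Proof of Theorem 1(a)

Assume $\|C(t)\|\le Me^{\omega|t|}$, and put $\sigma=\omega+1$.

**Step 1: waves are measures in time.** Let $K(t,x,dy)$ be the measure representing $f\mapsto C(t)f(x)$, and put $\Pi(dt,dy)=K(t,x,dy)\,dt$ on $[0,\infty)\times S$. Then $e^{-\sigma t}\Pi$ has total variation at most $M$. The Laplace transform of $\Pi$ in $t$ is $\Gamma(x,y)\mu(dy)$.

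If $A$ is $\mu$-null, then $\Pi(\cdot\times A)$ has zero Laplace transform and so vanishes. Hence the $y$-marginal of $|\Pi|$ is absolutely continuous. Disintegrating with respect to $y$, we get, for every $x\in S$,

$$
\Gamma(x,y)\in\mathcal M_\sigma\ \text{ for a.e. }y,\qquad\int_S\|\Gamma(x,y)\|_\sigma\,d\mu(y)\le M. \tag{5.1}
$$

Now fix $x$. Let $\nu_y$ be the real measure with transform $\Gamma(x,y)$, and put $\tau(y)=\inf\operatorname{supp}\nu_y$. By (M2), $\tau$ is measurable. So is

$$
\nu_y(\{\tau(y)\})=\lim_{\lambda\to+\infty}e^{\lambda\tau(y)}\Gamma(x,y;\lambda)\ge0 .
$$

Say that a branch *carries a front* if this number is positive on a subset of the branch of positive measure.

**Step 2: some branch carries a front.** Let $P_\Lambda(\xi)=\Lambda/(\pi(\Lambda^2+\xi^2))$. With $F=\Gamma(x,y)$, put

$$
e_\Lambda(y)=\int|F(\sigma+i\xi)|^2P_\Lambda(\xi)\,d\xi=\iint e^{-\Lambda|t-t'|-\sigma(t+t')}\,\nu_y(dt)\,\nu_y(dt').
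$$

If $\nu_y$ has no atoms, then $e_\Lambda(y)\to0$ as $\Lambda\to\infty$.

We first dominate $e_\Lambda$. Poisson's formula gives $\int F(\sigma+i\xi)^2P_\Lambda\,d\xi=F(\sigma+\Lambda)^2\ge0$. Hence $\int(\operatorname{Im}F)^2P_\Lambda\le\int(\operatorname{Re}F)^2P_\Lambda$. Using (2.9), the fact that $\operatorname{Re}g_x$ and $\operatorname{Re}g_y$ are positive and harmonic, and (2.5), we get

$$
e_\Lambda(y)\le2\int(\operatorname{Re}F)^2P_\Lambda\,d\xi
\le\|F\|_\sigma\big(g_x(\sigma+\Lambda)+g_y(\sigma+\Lambda)\big)\le\frac2{c_0}\|\Gamma(x,y)\|_\sigma .
$$

The right side is $\mu$-integrable by (5.1).

Next we bound the total energy from below. If $\lambda=\sigma+i\xi$ and $|\xi-\eta|\le\sigma$, then $\operatorname{Re}\frac\lambda{\lambda^2+\eta^2}\ge\frac1{4\sigma}$. So for $\Lambda\ge\sigma$, (2.8) gives

$$
\int_Se_\Lambda\,d\mu\ge\frac1{16\sigma^2}\int\Sigma_x(d\eta)\int_{|\xi-\eta|\le\sigma}P_\Lambda(\xi)\,d\xi\ \ge\ c\,g_x(\Lambda)\ \ge\ c\,c_0,
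$$

where $c>0$ depends only on $\sigma$.

By dominated convergence, $\nu_y$ must have an atom for $y$ in a set of positive measure. By (2.4) and Lemma 4, each such $\nu_y$ has an atom at $\tau(y)$.

**Step 3: if $Z_i$ carries a front, then $m_j\in\mathcal M$ for all $j\ne i$.** Choose $\tau_0<\infty$ and a set $E\subset Z_i$ of positive measure on which $\tau\le\tau_0$ and $\nu_z(\{\tau(z)\})>0$. Superpose the waves from $E$ so that their fronts reach $x$ together:

$$
U(y)=\int_Ee^{\lambda\tau(z)}\,\Gamma(y,z)\,d\mu(z).
$$

By (5.1), $\|e^{-\lambda\tau_0}U(y)\|_\sigma\le M$ for every $y$. Moreover $U(x)\in\mathcal M_\sigma$, and its atom at $0$ is $\int_E\nu_z(\{\tau(z)\})\,d\mu(z)>0$. Hence $1/U(x)\in\mathcal M$.

For $y\in Z_j$, (2.3) gives $\psi(y)=U(y)/U(x)$. So for some large $s$, the functions $e^{-\lambda\tau_0}\psi(y)$ are bounded in $\mathcal M_{s-1}$, uniformly in $y\in Z_j$. By (2.7) and (M2), their measures are supported in $[\tau_0+c_1\operatorname{dist}(x,y),\infty)$. Therefore

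$$
\psi(y)\in\mathcal M_s,\qquad\|\psi(y)\|_s\le Ce^{-c_1\operatorname{dist}(x,y)}\qquad(y\in Z_j).
$$

We now recover the flux from these values by a form of Blagoveshchenskii's identity. By the last bound,

$$
I(\xi)=\int_{Z_j}|\psi(y;s+i\xi)|^2\,d\mu(y)
$$

is the Fourier transform of a finite, real, even measure $\iota$. Put

$$
W(\lambda)=\tfrac12\iota(\{0\})+\int_{(0,\infty)}e^{-(\lambda-s)t}\iota(dt).
$$

Then $W\in\mathcal M_s$ and $2\operatorname{Re}W(s+i\xi)=I(\xi)$. The imaginary part of (2.2) reads $\operatorname{Im}(\lambda m_j)=2s\xi I(\xi)$ at $\lambda=s+i\xi$. Hence

$$
Q(\lambda)=\lambda m_j(\lambda)-4s(\lambda-s)W(\lambda)
$$

is real on the line $\operatorname{Re}\lambda=s$.

The function $Q$ is continuous on $\operatorname{Re}\lambda\ge s$ and analytic inside. It has polynomial growth there, because $\operatorname{Re}m_j>0$ on the whole right half-plane. By Schwarz reflection and Liouville's theorem, $Q$ is a polynomial. By (2.5), its degree is at most one. Since $1/\lambda\in\mathcal M_s$,

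$$
m_j=Q/\lambda+4s(1-s/\lambda)W\in\mathcal M_s .
$$

**Step 4: if $\rho$ has bounded variation on an initial segment $[0,\ell]$ of $Z_j$, then $Z_j$ carries a front.** For $\lambda>0$ and $y\le\ell$, (2.6) gives

$$
\log\psi(y)+\lambda y=-\int_0^y\frac{m'}{m+\rho}.
$$

For smooth $\tilde\rho$ with values in $[\kappa^{-1},\kappa]$,

$$
\int_0^y\frac{m'}{m+\tilde\rho}=\big[\log(m+\tilde\rho)\big]_0^y-\int_0^y\frac{\tilde\rho'}{m+\tilde\rho}.
$$

By (2.5), this is bounded by $C(1+\operatorname{Var}\tilde\rho)$, independently of $\lambda$. Let $\tilde\rho\to\rho$ a.e. with $\operatorname{Var}\tilde\rho\le\operatorname{Var}\rho$. We find that $e^{\lambda y}\Gamma(x,y;\lambda)$ stays between two positive constants for all $\lambda>0$. By (M2), $\tau(y)=y$ and $\nu_y(\{y\})>0$ for a.e. $y\in[0,\ell]$.

**Conclusion.** By Step 2, some branch $Z_i$ carries a front. By Step 3 and Lemma 5, $\rho$ has bounded variation near $x$ on every other branch. There is at least one other branch, and by Step 4 it carries a front. Step 3 and Lemma 5 now give bounded variation near $x$ on $Z_i$ as well. Since $x\in S$ was arbitrary, compactness completes the proof. ∎

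## 6. Proofs of Theorems 1(b) and 2(a)

Let $\beta\ge0$. Let $\rho$ be right-continuous and of finite total variation on each edge.

### Expansion in reflections

Work on one edge and put $\gamma=d(1/\rho)$. If $Lu=\lambda^2u$ and $v=\rho u'/\lambda$, then

$$
du=\lambda(v/\rho)\,dx,\qquad d(v/\rho)=\lambda u\,dx+v\,d\gamma .
$$

For $\operatorname{Re}\lambda\ge0$, define the Jost solution $J$ and its flux $v$ by

$$
\begin{aligned}
J(x)&=e^{-\lambda x}+\int_{(x,\infty)}\sinh\lambda(s-x)\,v(s)\,\gamma(ds),\\
\frac{v(x)}{\rho(x)}&=-e^{-\lambda x}-\int_{(x,\infty)}\cosh\lambda(s-x)\,v(s)\,\gamma(ds).
\end{aligned} \tag{6.1}
$$

Iterate these equations. The $n$-th term is an integral over $x<s_1<\dots<s_n$, averaged over the signs, of

$$
\pm\exp\big(-\lambda[s_n\pm(s_1-x)\pm(s_2-s_1)\pm\dots\pm(s_n-s_{n-1})]\big)
$$

against $\prod_j\rho(s_j)\gamma(ds_j)$. Its total weight is at most $(\kappa\|\gamma\|)^n/n!$, and the bracket is at least $x$.

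Let $\theta$ be the solution with value $0$ and flux $1$ at $0$. It has the analogous expansion over $0<s_1<\dots<s_n\le x$, with weights $\rho(s_j-)\gamma(ds_j)$ and brackets in $[-x,x]$. Thus both $J$ and $\theta$ have the form

$$
\sum_\pm\int\chi_\pm(x,w)\,e^{-\lambda(\tau(w)\pm x)}\,\pi_\pm(dw), \tag{6.2}
$$

where the $\pi_\pm$ are finite signed measures independent of $x$, and the $\chi_\pm$ are indicator functions. In particular $J(0),v(0)\in\mathcal M_0$.

With $\sigma=\operatorname{Re}\lambda$, the function $q=-\operatorname{Re}(J\bar v)$ satisfies

$$
q'=-\sigma(\rho|J|^2+|v|^2/\rho)\le-2\sigma q,\qquad e^{2\sigma x}q(x)\to\rho(\infty).
$$

So $q(0)\ge\rho(\infty)$. The response of the edge is $m=-v(0)/J(0)$, and $q(0)=|J(0)|^2\operatorname{Re}m$. Since $J(0)$ and $v(0)$ are bounded,

$$
|J(0)|\ge c>0,\qquad\operatorname{Re}m\ge c>0\qquad(\operatorname{Re}\lambda\ge0). \tag{6.3}
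$$

At $\lambda=0$ we have $J\equiv1$ and $m=\rho(\infty)$.

Now index the edges, and put $Y=\sum_im_i$ and $g=(\beta\lambda+Y)^{-1}$. For $x$ on edge $i$ and $y$ on edge $j$, the kernel of $\lambda(\lambda^2-L)^{-1}$ with respect to $\mu+\beta\delta_o$ is

$$
\Gamma(x,y)=g\,\frac{J_i(x)J_j(y)}{J_i(0)J_j(0)}+\delta_{ij}\,\frac{\theta_i(x\wedge y)J_i(x\vee y)}{J_i(0)} . \tag{6.4}
$$

**Lemma 6.** *If $g$ and all $1/J_i(0)$ belong to $\mathcal M_\sigma$, then $L$ generates a cosine family with $\|C(t)\|\le Me^{\sigma|t|}$. The constant $M$ depends only on $k$, $\kappa$, and upper bounds for $\operatorname{Var}\rho$ and for the norms of these elements.*

*Proof.* Fix $x$. Integrate $J_i(x)J_j(y)$, or $\theta_i(x\wedge y)J_i(x\vee y)$, against $f(y)\rho(y)\,dy$. Insert (6.2) and take the total exponent $t$ as the variable of integration in place of $y$. Here $t\ge0$ and $|dt/dy|=1$. The result is therefore the Laplace transform of a function bounded by $C\|f\|_\infty$, with $C$ independent of $x$.

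The other factors in (6.4) lie in $\mathcal M_\sigma$. Multiplying by them gives the transform of a function bounded by $Ce^{\sigma t}\|f\|_\infty$. The same bound holds for the term $\beta\Gamma(x,o)f(o)$, because $\beta g=\lambda^{-1}(1-gY)$. Differentiation in $\lambda$ now gives (2.1) with $\omega=\sigma$. ∎

**Proof of Theorem 1(b), for all $\beta\ge0$.** By (6.3) and (M1), $1/J_i(0)$, $Y$ and $1/Y$ belong to $\mathcal M$. For $\beta>0$, so does $g=(\beta\lambda)^{-1}(1+Y/(\beta\lambda))^{-1}$. Apply Lemma 6. ∎

### The common bound in (1.2)

Let $\mathcal A\subset\mathcal M_0$ be the closed subalgebra of measures with no singular continuous part. We use the Wiener–Pitt theorem in the following form [HP, §4.18]: *if $F\in\mathcal A$ and $\inf_{\operatorname{Re}\lambda>0}|F|>0$, then $1/F\in\mathcal A$.*

Suppose $d\rho$, and hence $\gamma$, has no singular continuous part. The image of a product of discrete and absolutely continuous measures under a linear functional is discrete or absolutely continuous. So the expansion above gives $J_i(0),v_i(0)\in\mathcal A$. By (6.3), $1/J_i(0)$, $Y$ and $1/Y$ belong to $\mathcal A$.

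By scaling, $C_\varepsilon(t)$ is isometrically conjugate to the cosine family with coefficient $\rho$ and stickiness $\beta'=\beta/\varepsilon$, taken at time $t/\varepsilon$. For $\beta=0$, Lemma 6 with $\sigma=0$ now gives the common bound.

For $\beta>0$, it remains to bound $\|(\beta'\lambda+Y)^{-1}\|_0$ uniformly in $\beta'\ge\beta$. Write

$$
\frac1{\beta'\lambda+Y}=\frac{R_{\beta'}}{1+R_{\beta'}(Y-Y(0))},\qquad R_{\beta'}=\frac1{\beta'\lambda+Y(0)},\qquad\|R_{\beta'}\|_0=\frac1{Y(0)} .
$$

The denominator $1+R_{\beta'}(Y-Y(0))$ lies in $\mathcal A$ and is norm-continuous in $\beta'$. It is bounded away from zero, by (6.3) and because it tends to $1$ as $|\lambda|\to\infty$. Hence it is invertible.

It also tends to $1$ in norm as $\beta'\to\infty$. Indeed, the measure of $Y-Y(0)$ has total mass zero, while the $L^1$ distance between the density $e^{-Y(0)t/\beta'}/\beta'$ of $R_{\beta'}$ and any fixed translate of it tends to zero. So the inverses are uniformly bounded, and Lemma 6 gives the common bound.

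The next lemma completes the proof of Theorem 2(a).

**Lemma 7.** *For any $\rho$ of finite total variation, the first assertion in (1.2) implies the second.*

*Proof.* The family $C_*$ is bounded by what we have just proved. So we may take $f$ real, Lipschitz and compactly supported. Put $u_\varepsilon(t,x)=C_\varepsilon(t)f(x)$, and define $u_*$ likewise.

Conservation of energy bounds $\|\partial_tu_\varepsilon\|_2$ and $\|\partial_xu_\varepsilon\|_2$ uniformly in $\varepsilon$ and $t$. The inequality $\|w\|_\infty^2\le2\|w\|_2\|w'\|_2$ then gives

$$
\|u_\varepsilon(t+h)-u_\varepsilon(t)\|_\infty\le C|h|^{1/2},
$$

and the same holds for $u_*$. It therefore suffices to prove uniform convergence after convolving in $t$ with a Schwartz function whose Fourier transform has compact support.

By (6.3), the kernel (6.4) is continuous up to the imaginary axis. The Fourier transform of $u_\varepsilon(\cdot,x)$ is

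$$
2\operatorname{Re}\int\Gamma_\varepsilon(x,y;i\xi)f(y)\,\big(\rho(y/\varepsilon)\,dy+\beta\delta_o(dy)\big).
$$

Here $\Gamma_\varepsilon$ is (6.4) with $x,y,\lambda,\beta$ replaced by $x/\varepsilon,\,y/\varepsilon,\,\varepsilon\lambda,\,\beta/\varepsilon$. So it suffices to show that $\Gamma_\varepsilon\to\Gamma_*$ uniformly in $x,y$ and in bounded $\lambda=i\xi$.

We have $m_i(\varepsilon\lambda)\to\rho_i(\infty)$. By (6.1),

$$
\sup_x|J(x/\varepsilon;\varepsilon\lambda)-e^{-\lambda x}|\le C\int\min(1,\varepsilon|\xi|s)\,|\gamma|(ds)\to0 .
$$

The convergence of $\theta$ follows from the Wronskian identity

$$
2\rho(\infty)\,\theta(x;\lambda)=J(0;\lambda)J(x;-\lambda)-J(0;-\lambda)J(x;\lambda)\qquad(\lambda\in i\mathbb R).
$$

Substituting these limits in (6.4) finishes the proof. ∎

**Remark.** In Theorem 2(a), the profile may depend on $\varepsilon$, provided it converges to $\rho$ uniformly and in total variation. Then $J_i(0)$ and $v_i(0)$ converge in $\mathcal M_0$, so the bounds on the inverses persist for small $\varepsilon$, and Lemma 7 is proved as before. This covers the model of [BPR] for all $k$, all $\beta$, all positive weights and all membrane positions, whenever the permeabilities converge in $(0,1)$.

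## 7. The Cantor drift: proof of Theorem 2(b)

In the last two sections $S=\mathbb R$ and $\beta=0$. Let $b$ be a positive measure on $[0,1]$ of mass $B$, and let $\rho(x)=\exp(2b((-\infty,x]))$.

For a solution $u$ with flux $v$, put $y_\pm=\frac12e^{\mp\lambda x}(\rho^{1/2}u\pm\rho^{-1/2}v)$. Away from atoms of $b$,

$$
d\begin{pmatrix}y_+\\y_-\end{pmatrix}=X(e^{2\lambda x})\begin{pmatrix}y_+\\y_-\end{pmatrix}b(dx),\qquad
X(w)=\begin{pmatrix}0&w^{-1}\\w&0\end{pmatrix}. \tag{7.1}
$$

An atom at $x$ acts by the matrix $\exp\big(b(\{x\})X(e^{2\lambda x})\big)$.

Let $J_-$ be the solution equal to $e^{\lambda x}$ for $x<0$, and $J_+$ the solution equal to $e^{-\lambda x}$ for $x>1$. For $J_-$, the vector $(y_+,y_-)$ starts from $(1,0)$. Let $D(\lambda)$ be the value of its first entry for $x>1$. Computing the Wronskian there gives

$$
\Gamma(x,y)=\frac{J_-(x)J_+(y)}{2e^BD(\lambda)}\qquad(x\le y). \tag{7.2}
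$$

Now take $b=B\,d\mathfrak c$. Iterating (7.1) gives $D=D_1$, where

$$
D_z(\lambda)=\sum_{n\ge0}z^{2n}\int_{s_1<\dots<s_{2n}}e^{-2\lambda\sum_{l=1}^n(s_{2l}-s_{2l-1})}\,b(ds_1)\cdots b(ds_{2n}).
$$

In particular $D_z(0)=\cosh zB$. We write $C(t)$ for the cosine family with $\varepsilon=1$.

**The case $B<\pi/2$.** We use the tangent majorant of [BIZ]. The function $R=e^{-2\lambda x}y_-/y_+$ solves

$$
R(x)=\int_{-\infty}^xe^{-2\lambda(x-s)}(1-R(s)^2)\,b(ds).
$$

Its expansion in powers of $b$ is majorized in $\mathcal M_0$ by that of $\tan b((-\infty,x])$, so it converges. Hence $1/D=\exp(-\int R\,db)\in\mathcal M_0$.

The proof of Lemma 6, applied to (7.2), shows that $C(t)$ is bounded. Scaling and Lemma 7 give (1.2).

**The case $B\ge\pi/2$.** Expand $1/D_z=\sum_nz^{2n}F_n$. Since $D(s)-1<1$ for large real $s$, the series $1/D=\sum_nF_n$ converges absolutely in $\mathcal M_s$. Let $\nu=\sum_n\nu_n$ be the corresponding measures.

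Each $\nu_n$ is absolutely continuous with respect to the law $\pi_n$ of $2\sum_{l=1}^n(s_{2l}-s_{2l-1})$, where the $s_l$ are independent with law $d\mathfrak c$.

The $\pi_n$ are mutually singular, by an argument going back to Šreider. The map $s\mapsto3s \bmod 1$ is mixing for $d\mathfrak c$. Hence $e^{2\pi i3^js}\to c$ weak-$*$ in $L^\infty(d\mathfrak c)$ as $j\to\infty$, where

$$
|c|=\prod_{l\ge1}|\cos(2\pi3^{-l})|\in(0,1).
$$

So $e^{\pi i3^jt}\to|c|^{2n}$ weak-$*$ in $L^\infty(\pi_n)$. These constants are distinct, which forces mutual singularity. Consequently, for every $\sigma\ge0$,

$$
\int e^{-\sigma t}|\nu|(dt)=\sum_n\|F_n\|_\sigma\ge\sum_n|F_n(\sigma)|. \tag{7.3}
$$

If the left side is finite, then $D_z(\sigma)\ne0$ for all $|z|\le1$.

But $D_z(0)$ vanishes at $z=i\pi/(2B)$. So the left side of (7.3) is infinite for $\sigma=0$. If $B>\pi/2$, this zero is in the open disc and persists for small $\sigma>0$, by Hurwitz's theorem. The left side is then infinite for some $\sigma=\omega_0>0$.

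For $f$ supported in $(1,\infty)$, (7.2) gives $C(t)f(-1)=\frac12e^B\int f(t-1-s)\,\nu(ds)$. Therefore

$$
\|C(t)\|\ge\tfrac12e^B\,|\nu|([0,t-2))\qquad(t>2).
$$

Thus $N(t)=\sup_{|s|\le t}\|C(s)\|$ tends to infinity. If $B>\pi/2$, no bound $N(t)\le Me^{\omega t}$ with $\omega<\omega_0$ can hold.

The identity $C(t+s)=2C(t)C(s)-C(t-s)$ makes $3N$ submultiplicative. Hence $3N(t)\ge e^{\omega_0t}$ for every $t>0$ when $B>\pi/2$. Finally, $\sup_{|s|\le t}\|C_\varepsilon(s)\|=N(t/\varepsilon)$. ∎

## 8. Failure of dispersion: proof of Theorem 3

Put $B=V/4\ge\pi/2$. Let $\mathcal X$ be the set of positive measures on $[0,1]$ of mass $B$. With the weak topology it is a compact metrizable space. For $b\in\mathcal X$, define $\rho$ as in Section 7, and put

$$
\mathfrak d(b)=\sup_{0<t<1}t^{1/2}\|e^{itL}\|_{L^1(\mu)\to L^\infty}.
$$

In the coordinate $\int_0^x\rho$, the measure $\mu$ is Lebesgue measure and $L=\partial\,a\,\partial$ with $a=\rho^2$. This $a$ increases from $1$ to $e^V$. So it suffices to find $b$ with $\mathfrak d(b)=\infty$.

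**Step 1: $\mathfrak d$ is lower semicontinuous.** If $b_n\to b$, then $\rho_n\to\rho$ boundedly and a.e., and $\rho_n=\rho$ outside $[0,1]$. Hence the solutions $J_\pm$ and the Green kernels converge. The self-adjoint operators $H_b=\rho^{1/2}L\rho^{-1/2}$ on $L^2(dx)$ therefore converge in the strong resolvent sense, and their unitary groups converge strongly. So $\mathfrak d$ is the supremum of the continuous functions

$$
b\mapsto \frac{t^{1/2}\,|\langle e^{itH_b}f,h\rangle|}{\|\rho^{1/2}f\|_1\,\|\rho^{1/2}h\|_1},\qquad 0<t<1,\quad f,h\in C_c(\mathbb R)\setminus\{0\}.
$$

**Step 2: the Schrödinger flow produces quadratic phases.** Let

$$
b=\frac BN\sum_{j=1}^N\delta_{x_j},\qquad 0<x_1<\dots<x_N<1\ \text{ algebraically independent over }\mathbb Q. \tag{8.1}
$$

By (7.1), $D(\lambda)=\Delta(e^{2\lambda x_1},\dots,e^{2\lambda x_N})$, where $\Delta(w)$ is the upper left entry of

$$
e^{(B/N)X(w_N)}\cdots e^{(B/N)X(w_1)}.
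$$

For $w\in\mathbb T^N$ the factors lie in $SU(1,1)$, so $|\Delta|\ge1$. Hence $1/\Delta$ is smooth on $\mathbb T^N$ and has an absolutely convergent Fourier series $\sum_{\alpha\in\mathbb Z^N}c_\alpha w^\alpha$. The $c_\alpha$ do not depend on the points $x_j$.

Comparing (7.2) with (6.4), Section 6 shows that $1/D\in\mathcal M_0$. By uniqueness of Fourier transforms, its measure is $\sum_\alpha c_\alpha\delta_{-2\alpha\cdot\mathbf x}$, where $\mathbf x=(x_1,\dots,x_N)$.

Let $x<0$, $y>1$ and $d=y-x$. By (7.2), the resolvent kernel at $(x,y)$ is

$$
e^{-B}\sum_\alpha c_\alpha\,\frac{e^{-\lambda(d-2\alpha\cdot\mathbf x)}}{2\lambda},
$$

a sum of free resolvent kernels. Invert the Laplace transform to obtain the heat kernel, and continue analytically to imaginary time. The kernel of $e^{itL}$ at $(x,y)$ is then

$$
e^{-B}(4\pi it)^{-1/2}\sum_\alpha c_\alpha\exp\frac{i(d-2\alpha\cdot\mathbf x)^2}{4t}.
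$$

With $K=\sqrt{4\pi}\,e^B$ and $s=1/t$, it follows that

$$
\Big|\sum_\alpha c_\alpha\, e^{is[(\alpha\cdot\mathbf x)^2-d\,\alpha\cdot\mathbf x]}\Big|\le K\mathfrak d(b)\qquad(s>1,\ d>1).
$$

Choose $d$ transcendental over $\mathbb Q(x_1,\dots,x_N)$. The numbers $x_ix_j$ ($i\le j$) and $d\,x_j$ are then linearly independent over $\mathbb Q$. Given $\vartheta\in\mathbb R$, Kronecker's theorem gives a sequence $s\to\infty$ along which, modulo $2\pi$,

$$
sx_j^2\to\vartheta,\qquad sx_ix_j\to0\ \ (i<j),\qquad s\,d\,x_j\to0 .
$$

Define

$$
\Theta_N(\zeta)=\sum_\alpha c_\alpha\,\zeta^{\alpha_1^2+\dots+\alpha_N^2}.
$$

We have shown that $|\Theta_N(e^{i\vartheta})|\le K\mathfrak d(b)$ for all $\vartheta$. By the maximum principle,

$$
\sup_{|\zeta|<1}|\Theta_N(\zeta)|\le K\mathfrak d(b). \tag{8.2}
$$

**Step 3: the left side of (8.2) tends to infinity with $N$.** Fix $0<\zeta<1$. Let $G_1,\dots,G_N$ be independent centred Gaussian variables with $\mathbb E\,e^{inG_j}=\zeta^{n^2}$. Then

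$$
\Theta_N(\zeta)=\mathbb E\,\frac1{\Delta(e^{iG_1},\dots,e^{iG_N})}.
$$

Each matrix factor has expectation $I+\frac BN\zeta X(1)+O(N^{-2})$. By independence, $\mathbb E\Delta\to\cosh B\zeta$. Changing one $G_j$ changes $\Delta$ by $O(1/N)$, so the variance of $\Delta$ is $O(1/N)$ by the Efron–Stein inequality. Since $|\Delta|\ge1$,

$$
\Theta_N(\zeta)\to\frac1{\cosh B\zeta}\qquad(0<\zeta<1).
$$

Suppose a subsequence of the $\Theta_N$ were uniformly bounded in the unit disc. By Montel's theorem, $1/\cosh B\zeta$ would be bounded and analytic there. This is false, since its pole $i\pi/(2B)$ lies in the closed disc.

**Step 4: Baire category.** Every $b\in\mathcal X$ is a weak limit of measures of the form (8.1) with $N\to\infty$. By Steps 2 and 3, $\mathfrak d\to\infty$ along any such sequence. So each set $\{\mathfrak d\le n\}$ has empty interior, and by Step 1 it is closed. By Baire's theorem, $\mathfrak d=\infty$ on a dense $G_\delta$ subset of $\mathcal X$. ∎
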